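\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\k{\mathfrak k}\def\n{\mathfrak n}
\def\sl{\mathfrak{sl}}\def\so{\mathfrak{so}}\def\sp{\mathfrak{sp}}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\K{\mathcal K}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\varepsilon}\def\la{\lambda}\def\si{\sigma}\def\ka{\kappa}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\def\Id{\mathrm{Id}}
\title{Lie--Poisson pencils invariant under a Cartan subgroup: classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

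A pencil of linear Poisson structures is the same thing as a pair of compatible Lie brackets, that is, two Lie brackets on one vector space whose sum is again a Lie bracket. Such pairs underlie bihamiltonian descriptions of classical tops \cite{BB} and Lax representations of chiral models \cite{GS}. Following Panasyuk \cite{P}, we call them \emph{bi-Lie structures}.

We work over $\C$ and assume that the first bracket is that of a semisimple Lie algebra $\g$. The second one then has the form
$$[u,v]_W=[Wu,v]+[u,Wv]-W[u,v],\qquad W\in\End(\g).$$
An operator $W$ for which this is a Lie bracket is a \emph{weak Nijenhuis operator} (WNO). The bracket determines $W$ up to an inner derivation. It determines $W$ uniquely if we require $W$ to be \emph{principal}, meaning that $\Tr(W\circ\ad u)=0$ for all $u$. The description of all such brackets is Open problem 3.4 of \cite{So}.

The closest earlier work is \cite{P}, whose arXiv numbering we use. It treats \emph{regular} structures, for which
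\begin{enumerate}
\item[(1)] the principal WNO preserves the root decomposition with respect to a Cartan subalgebra $\h$;
\item[(2)] its restriction to $\h$ is diagonalizable.
\end{enumerate}
For simple $\g$, Panasyuk divides these structures into Classes I and II. He conjectures a complete list for each class (Conjectures 12.20 and 13.18) and proves the Class II conjecture for $\sl(n)$ (Theorem 13.19). He also expresses the hope that the theory extends to outer automorphisms. In this paper we decide both conjectures for all simple Lie algebras, remove assumption (2), and carry out the extension.

Let $\mu$ be a diagram automorphism of $\g$, possibly the identity. The group generated by $\mu$ and $\exp(\ad\h^\mu)$, or any conjugate of it, is a \emph{Cartan subgroup} of $\Aut(\g)$. For $\mu=\Id$ it is a maximal torus. A structure invariant under a maximal torus will be called \emph{toral}; this is exactly condition (1). Consider the following families of operators.
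\begin{enumerate}
\item[(N)] $W$ equals a scalar $x$ on every root space, $W\h\subset\h$, and $(W-x)^2=0$.
\item[(P)] Let $\si\ne\Id$ be an automorphism of finite order, $\h_0$ a Cartan subalgebra of $\g^\si$, and $x\ne y$. Let $\g^\si=\k_x\oplus\k_y$, where the subspaces $\k_x,\k_y$ are $\ad\h_0$-stable and each simple ideal of $\g^\si$ lies in one of them. Put $W=x$ on $\k_x$ and $W=y$ on $\k_y$. Put $W=(1-\ell)x+\ell y$ on the $e^{2\pi i\ell}$-eigenspace of $\si$, $0<\ell<1$.
\item[(O)] $\g=\so(V)$ or $\sp(V)$ and $WX=\frac12(AX+XA)$. Here $A$ is self-adjoint and diagonalizable, with at least three distinct eigenvalues, at most two of which have odd multiplicity.
\item[(L)] $\g=\sl(n)$ and $WX=\frac12(AX+XA)-\Tr(AX)B$. Here $A,B$ are diagonal, $A$ has at least three distinct eigenvalues, $\Tr B=1$, and $AB\in\C B$.
\end{enumerate}

\begin{theo}\label{main}
Let $\g$ be simple.
\begin{enumerate}
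\item Every operator in these families is a WNO commuting with a Cartan subgroup.
\item If a bi-Lie structure is invariant under a Cartan subgroup, then its principal WNO is conjugate under $\Aut(\g)$ to an operator from one of these families.
\item The toral structures are obtained by taking $\si$ inner in {\rm(P)} and allowing at most one odd multiplicity in {\rm(O)}.
\end{enumerate}
\end{theo}

Theorem \ref{toral} gives the toral classification for every semisimple $\g$, with an isomorphism criterion. For the two conjectures the outcome is as follows (Theorems \ref{classII} and \ref{classI}).
\begin{itemize}
\item The main assertion of Conjecture 13.18 and its Item 2 hold for every simple $\g$. Its Item 1 holds for the classical algebras and fails for each exceptional one.
\item Conjecture 12.20 fails for $\sl(n)$, $n\ge5$, and holds for all other simple algebras. The missing structures are those of family (L) with $\operatorname{rank}B\ge3$.
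\end{itemize}
We do not classify structures with less symmetry, such as $\frac12(AX+XA)$ on $\so(n)$ with generic $A$. In the Appendix we show that with no invariance assumption the problem is wild.

What is new in Theorem \ref{main} is the completeness of the list. Family (P) goes back to Golubchik and Sokolov \cite{GS}; see also \cite{PY}. Family (O) is classical \cite{BB}. Family (L) with $\operatorname{rank}B\le2$ was found in \cite{P}. For arbitrary $B$ it differs by a derivation from the Nijenhuis operator $X\mapsto AX-\Tr(AX)B$, whose eigenspaces are among the regular decompositions classified by Maximov \cite{M}. Abedin, Maximov and Stolin \cite{AMS} obtained a related partial classification of $\h$-invariant complements to $\g[[x]]$ in $\g((x))$, which also allows nondiagonalizable operators on $\h$. Resolving functions, pairs diagrams and the triangle rule are taken from \cite{GS,P}; we rederive what we need without assumption (2). The appearance of facets in Section \ref{sconj} parallels Shi's description of alcoves \cite{Sh}.

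The paper is organized as follows. Section \ref{sprel} reduces the Jacobi identity to multiplicative equations. Section \ref{spairs} derives the triangle rule and an averaging formula, which handles the case of two times uniformly. Section \ref{sthree} classifies diagrams with at least three times. Sections \ref{storal} and \ref{sconj} treat toral structures and the conjectures, and Section \ref{souter} treats outer automorphisms.

\section{Preliminaries and resolving functions}\label{sprel}

Two structures on $\g$ are \emph{strongly isomorphic} if their principal WNOs are conjugate under $\Aut(\g)$. They are \emph{isomorphic} if this holds after a substitution $W\mapsto cW+c'$, $c\ne0$; see \cite[Theorem 7.10]{P}. By uniqueness, a structure is invariant under a group of automorphisms exactly when its principal WNO commutes with that group.

Fix a Cartan subgroup $S$ and an operator $W$ commuting with $S$. Put $[u,v]^t=t[u,v]-[u,v]_W$.

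\begin{lemm}\label{res}
$W$ is a WNO if and only if there is a series $F=t-W+O(t^{-1})\in\End(\g)((t^{-1}))$ that commutes with $S$ and satisfies
\begin{equation}\label{F}
F[u,v]^t=[Fu,Fv].
\end{equation}
\end{lemm}

\noindent If $F$ exists, then $[,]^t$ satisfies the Jacobi identity, and hence so does $[,]_W$. Conversely, if $W$ is a WNO, then $[,]-t^{-1}[,]_W$ is a formal deformation of $\g$. We trivialize it order by order, starting from $\Id-t^{-1}W$. At each order the error is an $S$-invariant 2-cocycle. Since $H^2(\g,\g)=0$ and $S$ acts semisimply, it is the coboundary of an $S$-invariant operator, which we use as the correction. Multiplying the resulting series by $t$ gives $F$. \qed

\medskip
To verify (\ref{F}) for a series $F=t-W+O(t^{-1})$, it suffices to check that $F^{-1}[Fu,Fv]$ is a polynomial in $t$, because its polynomial part is $[u,v]^t$.

\medskip\noindent\emph{Proof of Item 1 of Theorem \ref{main} for (P) and (O).}
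In case (P), the spaces $\k_x,\k_y$ are subalgebras. Let $F$ equal $t-x$ on $\k_x$, $t-y$ on $\k_y$, and $(t-x)^{1-\ell}(t-y)^\ell$ on the $e^{2\pi i\ell}$-eigenspace. For eigenvectors $u,v$ of $F$, each component of $F^{-1}[Fu,Fv]$ is the corresponding component of $[u,v]$ multiplied by $t-x$ or $t-y$. So $W$ is a WNO. It commutes with $\si$ and $\exp(\ad\h_0)$, which generate a Cartan subgroup \cite[Ch.~8]{K}.

In case (O), $[X,Y]_W=XAY-YAX$ is a Lie bracket. If $A$ has at most one odd multiplicity, it commutes with a maximal torus. If it has two, it commutes with a torus of corank one and with a reflection centralizing that torus, and these generate a Cartan subgroup. \qed

\medskip
Let $\g=\bigoplus\g_\al$ be the weight decomposition under $S$, so that $\g_0=\h_0:=\h^\mu$. Let $\Phi$ be the set of weights that are nonzero on $\h_0$. If $S$ is a maximal torus, $\Phi$ is the root system $R$. For $\al\in\Phi$ the space $\g_\al=\C E_\al$ is one-dimensional \cite[Ch.~8]{K}. Moreover, $[\g_\al,\g_{-\al}]=\C H_\al$, where $H_\al$ is dual to $\al|_{\h_0}$ under the Killing form. By $\sl(2)$-theory, $[\g_\al,\g_\be]\ne0$ whenever $\al\in\Phi$ and both $\be$ and $\al+\be$ are weights.

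Put $U=W|_{\h_0}$. Let $\la_\al$ and $f_\al=t-\la_\al+O(t^{-1})$ be the scalars by which $W$ and $F$ act on $\g_\al$, and put
$$s_\al=\la_\al+\la_{-\al},\qquad c_{\al\be}=\la_\al+\la_\be-\la_{\al+\be}.$$
The form $u\mapsto\Tr(W\circ\ad u)$ is $S$-invariant. Hence $W$ is principal if and only if $\sum_{\al\in\Phi}\la_\al H_\al=0$.

\begin{lemm}\label{eqs}
If $W$ is a WNO, then $F=t-U$ on $\h_0$, the product $q_\al:=f_\al f_{-\al}$ is a monic quadratic polynomial, and
\begin{gather}
f_\al f_\be=(t-c_{\al\be})f_{\al+\be}\qquad(\al,\be,\al+\be\in\Phi),\label{E1}\\
q_\al(U)H_\al=0\qquad(\al\in\Phi).\label{E2}
\end{gather}
If $S$ is a maximal torus, the existence of such series $f_\al$ is also sufficient for $W$ to be a WNO.
\end{lemm}

\noindent On $(H,E_\al)$ with $H\in\h_0$, equation (\ref{F}) reads $\al(FH)=\al((t-U)H)$. On $(E_\al,E_\be)$ it is (\ref{E1}). On $(E_\al,E_{-\al})$ it reads
$$\bigl(t^2-s_\al t+U(s_\al-U)\bigr)H_\al=f_\al f_{-\al}H_\al .$$
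This says that $q_\al=t^2-s_\al t+p_\al$ with $p_\al\in\C$ and that (\ref{E2}) holds. For a maximal torus there are no other equations. \qed

\section{Pairs diagrams}\label{spairs}

From now on $W$ is a principal WNO. In this section we assume that $F$ is a scalar $f_\be$ on every $\g_\be$ with $\be\ne0$, and that each $q_\be=f_\be f_{-\be}$ is a quadratic polynomial. For a maximal torus this is Lemma \ref{eqs}. The other cases are dealt with in Section \ref{souter}.

Let $T_\al=T_{-\al}$ be the unordered pair of zeros of $q_\al$, written $xy$. The elements of these pairs are the \emph{times}. For regular structures these are the pairs of \cite[Theorem 10.3]{P}, since $s_\al$ and (\ref{E2}) determine $q_\al$. A \emph{triangle} is a triple of nonzero weights with zero sum, at least one of which lies in $\Phi$. Equation (\ref{E1}) holds for any two members of a triangle.

\begin{lemm}[triangle rule]\label{tri}
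Every triangle $\al,\be,\ga$ is of one of two kinds:
\begin{enumerate}
\item $T_\al=yz$, $T_\be=zx$, $T_\ga=xy$ for some $x,y,z$, not necessarily distinct, and $c_{\al\be}=z=(s_\al+s_\be-s_\ga)/2$;
\item $T_\al=T_\be=T_\ga=xy$ with $x\ne y$, and $c_{\al\be}\in\{x,y\}$.
\end{enumerate}
\end{lemm}

\noindent By (\ref{E1}), $K=f_\al f_\be f_\ga=(t-c_{\al\be})q_\ga$. By symmetry, $K$ is a monic cubic divisible by each of $q_\al,q_\be,q_\ga$. The same holds for $K'=f_{-\al}f_{-\be}f_{-\ga}$, and $KK'=q_\al q_\be q_\ga$.

If the three quadratics are not all equal, then both $K$ and $K'$ equal their least common multiple. Hence $K=(K/q_\al)(K/q_\be)(K/q_\ga)$, which gives the first kind. If they all equal $q$, then $(K/q)(K'/q)=q$, so $c_{\al\be}$ is a zero of $q$. This gives the second kind, or the first kind with $x=y=z$. \qed

\medskip
In both cases $c_{\al\be}\in T_\al\cap T_\be$ and $T_\ga\subset T_\al\cup T_\be$.

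\begin{lemm}[averaging]\label{av}
If $\al\in\Phi$ and $T_\al=xy$, then $\la_\al=(1-\ell)x+\ell y$ for a rational number $\ell$ with $0<\ell<1$. In particular, $\la_\al=x$ if $x=y$.
\end{lemm}

\noindent Take an $\sl(2)$-triple $e\in\g_\al$, $e'\in\g_{-\al}$, $H=[e,e']$. Put
$$n_\be=\Tr(\ad e'\ad e|_{\g_\be})=\Tr(\ad e\ad e'|_{\g_{\al+\be}}).$$
By $\sl(2)$-theory, $n_\be$ is a nonnegative integer, and $n_0=n_{-\al}=2$. We have $\Tr(\ad H|_{\g_\be})=n_{\be-\al}-n_\be$. Setting $\la_0=0$, we obtain
$$0=\Tr(W\ad H)=\sum_\be n_\be(\la_{\al+\be}-\la_\be)
=4\Bigl(\la_\al-\frac{s_\al}2\Bigr)+\sum_{\be\ne0,-\al}n_\be(\la_\al-c_{\al\be}).$$
So $\la_\al$ is a rational convex combination of $s_\al/2=(x+y)/2$, which has positive weight, and of the numbers $c_{\al\be}\in\{x,y\}$. \qed

\medskip
Until Section \ref{souter}, $S$ is a maximal torus, and we identify $\al$ with $H_\al$. A \emph{pairs diagram} on a root system is an assignment $\al\mapsto T_\al=T_{-\al}$ in which the pairs of each triangle are as in Lemma \ref{tri}. Two roots are \emph{adjacent} if their sum or difference is a root. The pairs of adjacent roots have a common time.

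\begin{lemm}\label{third}
Let a pairs diagram on an irreducible root system $R$ be given. Let $z$ be one of its times and $\al$ a root with $z\notin T_\al$. Then there is a root $\eta$ with $z\in T_\eta$ and $\al+\eta\in R$. Moreover:
\begin{enumerate}
\item if $T_\al=xy$, where $x=y$ is allowed, then for any such $\eta$ the pairs $T_\eta,T_{\al+\eta}$ are $xz,yz$ in some order;
\item if there are at least three times, all triangles are of the first kind.
\end{enumerate}
\end{lemm}

\noindent In the simple Lie algebra with root system $R$, let $V$ be the span of the $E_\eta$ with $z\in T_\eta$. By the triangle rule, $V$ is stable under the Cartan subalgebra and under all the other root vectors. So $V$ generates a nonzero ideal, which is the whole algebra. Therefore $E_\al$ does not commute with $V$, and $\eta$ exists.

\emph{Ad 1.} This is the triangle rule.

\emph{Ad 2.} Let $\al,\be,\ga$ be a triangle of the second kind with pair $xy$, and let $z$ be a third time. Choose $\eta$ with $z\in T_\eta$ and $\eta+\al+\be\in R$. Then $[[E_\al,E_\be],E_\eta]\ne0$, so one of $\eta+\al$, $\eta+\be$ is a root. By Item 1, passing from $\eta$ to $\eta+\al+\be$ through this root interchanges $xz$ and $yz$ twice. Adding the root $\al+\be$ directly interchanges them once. This is a contradiction. \qed

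\section{Pairs diagrams with at least three times}\label{sthree}

In this section $R$ is an irreducible component of the root system of $\g$ carrying at least three times. We use the notation of \cite{B} for root systems. The operator $U$ enters only through the following consequence of (\ref{E2}).
\begin{enumerate}
\item[$(*)$] For distinct $x,y,z$, the spans of the roots with pairs $xy$, $yz$ and $zx$ have zero intersection.
\end{enumerate}
Indeed, a vector in the intersection is killed by three polynomials in $U$ with no common zero.

\begin{prop}\label{three}
$R$ is of classical type. In suitable standard coordinates there are numbers $x_i$ for which one of the following holds.
\begin{enumerate}
\item[\rm(L)] $R=A_{n-1}$ and $T_{\ep_i-\ep_j}=x_ix_j$.
\item[\rm(O)] $R=B_n$ $(n\ge2)$, or $R=C_n$ or $D_n$ $(n\ge3)$, and $T_{\pm\ep_i\pm\ep_j}=x_ix_j$. In addition, $T_{\ep_i}=x_ix_0$ for $B_n$, and $T_{2\ep_i}=x_ix_i$ for $C_n$.
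\end{enumerate}
\end{prop}

We begin with some preparation. Consider the $\mathbb F_2$-vector space with a basis $e_x$ indexed by the times. For $T_\al=xy$ put $\tau(\al)=e_x+e_y$. All triangles are of the first kind, so $\tau$ is additive on roots and extends to a homomorphism on the root lattice $Q$.

If $\tau(\al)\ne0$, it determines $T_\al$. If $\tau(\al)=0$, then $T_\al=uu$, where $u$ belongs to the pair of every root adjacent to $\al$. By Lemma \ref{third}, every time occurs in some $\tau(\al)$. By the same lemma, every root with $\tau(\al)\ne0$ lies in a \emph{rainbow} triangle, that is, one with pairs $xy,yz,zx$ for distinct $x,y,z$.

\begin{lemm}\label{simplex}
Let $p_1,\dots,p_m$ be points whose pairwise differences are roots, and put $T_{ij}=T_{p_i-p_j}$. Suppose that $T_{ij}=x_ix_j$ for $i<j\le3$, with $x_1,x_2,x_3$ distinct. Then one of the following holds:
\begin{enumerate}
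\item $T_{ij}=x_ix_j$ for all $i\ne j$, where $e_{x_k}=\tau(p_k-p_1)+e_{x_1}$ (the simplex is a \emph{star});
\item $m=4$, and opposite edges have equal pairs.
\end{enumerate}
\end{lemm}

\noindent Put $w_k=\tau(p_k-p_1)+e_{x_1}$. It has an odd number of nonzero coordinates. For $i=1,2,3$ the vector $w_k+e_{x_i}$ has at most two. Hence $w_k$ is either a basis vector $e_{x_k}$ or $e:=e_{x_1}+e_{x_2}+e_{x_3}$.

Suppose $w_k=w_l$ with $k\ne l$. Then $T_{kl}=uu$, where $u\in T_{kj}$ for all $j\ne k,l$. Taking $j\le3$, we see that $w_k=e$ is impossible, and that $w_k=e_x$ forces $u=x$. So the simplex is a star unless some $w_k$ equals $e$.

Suppose $w_k=e$ and there is an index $l\notin\{1,2,3,k\}$. Then $w_l=e_{x_l}$. Since $w_k+w_l$ has at most two nonzero coordinates, $x_l=x_i$ for some $i\le3$. But then $T_{il}=x_ix_i$ is disjoint from $T_{ik}$, a contradiction. Thus $m=4$ and $w_4=e$, which is the second case. \qed

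\medskip\noindent\emph{Proof of Proposition \ref{three}.}

\emph{Type $A$.} Apply Lemma \ref{simplex} to the points $\ep_i$. A star gives (L). The second case gives (O) for $A_3=D_3$.

\emph{Types $B,C,D$.} The element $a=\tau(2\ep_i)$ does not depend on $i$, since $2\ep_i-2\ep_j\in2Q$. Suppose first that $a=0$, which is automatic for $B_n$. Then $\tau$ is unaffected by changes of signs of the $\ep_i$. So there is a rainbow triangle with vertices among $\ep_1,\dots,\ep_n$, to which we add $\ep_0=0$ in type $B$.

Apply Lemma \ref{simplex} to this simplex and to its images under sign changes. In the second case of the lemma, each of the three pairs is carried by two opposite edges with all choices of signs. These roots span the whole space, contrary to $(*)$. So we have stars, all with the same labels $x_i$. In type $C$ we have $T_{2\ep_i}=uu$ with $u\in\{x_i,x_j\}$ for all $j\ne i$, so $u=x_i$. This is (O). It remains to reduce to $a=0$ in types $C$ and $D$.

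\emph{The case $C_n$, $n\ge3$.} Suppose $a=e_x+e_y\ne0$. The root $2\ep_1$ lies in a rainbow triangle, so we may assume that $\ep_1\pm\ep_2$ have pairs $xz,yz$ with $z\notin\{x,y\}$. By additivity, $e_z$ occurs in one of $\tau(\ep_1-\ep_3)$, $\tau(\ep_2-\ep_3)$. By symmetry assume the first. After changing signs,
$$T_{\ep_1-\ep_2}=T_{\ep_1-\ep_3}=xz,\qquad T_{\ep_1+\ep_2}=T_{\ep_1+\ep_3}=yz.$$
Then $\tau(\ep_2-\ep_3)=0$. But $\ep_2-\ep_3$ is adjacent to $\ep_1-\ep_2$, $\ep_1+\ep_2$ and $2\ep_2$, whose pairs have no common time. So $a=0$.

\emph{The case $D_n$, $n\ge4$.} We may assume that $\ep_1,\ep_2,\ep_3$ is a rainbow triangle. Consider the two simplices $\ep_1,\dots,\ep_{n-1},\pm\ep_n$. For $n\ge5$ both are stars. For $n=4$ the triangle lies in three tetrahedra, with apexes $\ep_4$, $-\ep_4$ and $\ep_1+\ep_2+\ep_3$. The automorphisms of $R$ fixing the sides of the triangle permute these tetrahedra arbitrarily. So we may assume that our two simplices fall under the same case of Lemma \ref{simplex}. In the second case $\tau(\ep_1-\ep_4)=\tau(\ep_1+\ep_4)$, so $a=0$.

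If both are stars, with last labels $x_n$ and $x_n'$, then $a=e_{x_n}+e_{x_n'}$. Suppose $a\ne0$. For $i<j\le3$ the vector $\tau(\ep_i+\ep_j)=e_{x_i}+e_{x_j}+a$ has at most two nonzero coordinates. So $\{x_n,x_n'\}$ is one of the sets $\{x_i,x_j\}$, say $\{x_1,x_2\}$. Then $\tau(\ep_1+\ep_2)=0$. But $\ep_1+\ep_2$ is adjacent to $\ep_1-\ep_3$, $\ep_2-\ep_3$ and $\ep_1-\ep_n$, whose pairs have no common time. So $a=0$.

\emph{Type $G_2$.} The short roots generate $Q$, so a triangle $\al,\be,\ga$ of short roots is rainbow. The long root $\al-\be$ has the same $\tau$ as $\ga$. Thus each of the three pairs is carried by a basis of the plane, contrary to $(*)$.

\emph{Type $F_4$.} Write the short roots as $\pm\ep_i\pm\ep_j$, and the long ones as $\pm2\ep_i$ and $\pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4$. The short roots generate $Q$, so they carry all the times. They form a system of type $D_4$, which therefore contains a rainbow triangle, say with vertices $\ep_1,\ep_2,\ep_3$. The result for $C_3$ gives $T_{2\ep_i}=x_ix_i$ for $i\le3$, with distinct $x_i$. The root $\ep_1+\ep_2+\ep_3+\ep_4$ is adjacent to all three of these roots, which is impossible.

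\emph{Types $E_6,E_7,E_8$.} All subsystems of type $A_2$ are conjugate, so we may assume that the simple roots $\al_3,\al_4$ span a rainbow triangle. Apply the result for $D_5$ to $\{\al_6,\al_5,\al_4,\al_3,\al_2\}$. It gives $T_{\al_2}=T_{\al_3}$. Now apply it to $\{\al_1,\al_3,\al_4,\al_5,\al_2\}$, where $\al_3=\ep_2-\ep_3$, $\al_4=\ep_3-\ep_4$ and $\al_2=\ep_4+\ep_5$. Here $x_2,x_3,x_4$ are distinct, so $x_4\in T_{\al_2}\setminus T_{\al_3}$. This is a contradiction. \qed

\section{Toral bi-Lie structures}\label{storal}

For an irreducible root system $R$ spanning $\h$ we introduce four types of data. Each consists of pairs $T_\al$, numbers $\la_\al$, and a $\C[t]$-module $M$ containing $\h$.
\begin{enumerate}
\item[(N)] $T_\al=xx$, $\la_\al=x$, and $M=\h\otimes\C[t]/(t-x)^2$.
\item[(P)] Take $x\ne y$ and a rational point $\xi\in\h$ with $R_0:=\{\al:\al(\xi)\in\Z\}\ne R$. Split $R_0$ into orthogonal parts $R_x$ and $R_y$. Put
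$$(T_\al,\ell_\al)=\begin{cases}(xx,\,0),&\al\in R_x,\\(yy,\,1),&\al\in R_y,\\(xy,\ \al(\xi)-\lfloor\al(\xi)\rfloor),&\al\notin R_0,\end{cases}$$
and $\la_\al=(1-\ell_\al)x+\ell_\al y$. The module is $M=\h/\langle R_y\rangle\oplus\h/\langle R_x\rangle$. Here $t$ acts as $x$ on the first summand and as $y$ on the second, and $\h$ is embedded diagonally.
\item[(O)] The pairs are as in Proposition \ref{three}(O), with at least three times, and $\la_\al$ is the mean of $T_\al$. The module is $M=\h$, with $t\ep_i=x_i\ep_i$.
\item[(L)] The pairs are as in Proposition \ref{three}(L), with at least three times, and $\la_\al$ is the mean of $T_\al$. The module is $M=\C^n$, with $t\ep_i=x_i\ep_i$, and $\h$ is the hyperplane of trace zero.
\end{enumerate}

\begin{theo}\label{toral}
Let $\g$ be semisimple.
\begin{enumerate}
\item Choose data of one of these types for each simple ideal, and let $M$ be the direct sum of their modules. Choose a submodule $\K$ such that $M=\h\oplus\K$ as vector spaces. Let $W$ act on $\g_\al$ as $\la_\al$, and on $\h\cong M/\K$ as $t$. Then $W$ is a WNO.
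\item Every principal WNO preserving the root decomposition is of this form.
\item Two such principal WNOs give strongly isomorphic structures if and only if their data $((\la_\al),U)$ are conjugate under the finite group $\Aut(R)$.
\end{enumerate}
\end{theo}

\noindent We first check that, in each type, $M$ is the quotient of $\h[t]$ by the relations $q_\al(t)\al=0$. For (N) this is clear.

For (P), Lemma \ref{third} shows that the roots with pair $xy$ span $\h$. Their relations give $\h[t]/(t-x)(t-y)=\h\oplus\h$. The remaining relations kill the $y$-components of $R_x$ and the $x$-components of $R_y$.

For (O), the vector $\ep_i$ is killed by $(t-x_i)(t-x_j)$ for all $j\ne i$, including $j=0$ in type $B$. Since there are three times, it is killed by $t-x_i$.

For (L), choose $j$ with $x_j\ne x_i$, and let $w_i$ be the component of $\ep_i-\ep_j$ in the generalized $x_i$-eigenspace of the quotient. It does not depend on $j$, because $\ep_j-\ep_k$ has no such component when $x_j,x_k\ne x_i$. We have $tw_i=x_iw_i$ and $\ep_i-\ep_j=w_i-w_j$. So the $w_i$ span the quotient. The natural map to $\C^n$ sends $w_i$ to $\ep_i$, and hence is an isomorphism.

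It follows that operators $U$ satisfying (\ref{E2}) correspond bijectively to submodules $\K$ complementary to $\h$. Namely, $\K$ is the kernel of the map $M\to\h$, $p(t)H\mapsto p(U)H$.

\emph{Ad 1.} Put $f_\al=(t-x)^{1-\ell_\al}(t-y)^{\ell_\al}$ in type (P), and $f_\al=\sqrt{q_\al}$ in the other types. In type (P), the integer $\ell_\al+\ell_\be-\ell_{\al+\be}$ is $0$ or $1$. Indeed, the values $-1$ and $2$ would require a triangle meeting both $R_x$ and $R_y$. In the other types all triangles are of the first kind. So (\ref{E1}) holds, and Lemma \ref{eqs} applies.

\emph{Ad 2.} Consider one irreducible component. If it has a single time, Lemma \ref{av} gives type (N).

Suppose it has two times $x,y$, and write $\la_\al=(1-\ell_\al)x+\ell_\al y$. By Lemma \ref{av}, $\ell_\al$ is $0$ if $T_\al=xx$, is $1$ if $T_\al=yy$, and is a rational number in $(0,1)$ otherwise. Since $c_{\al\be}\in\{x,y\}$ and $s_\al\in\{2x,x+y,2y\}$, the function $\ell$ is odd and additive modulo $\Z$. Define $\xi$ by $\al(\xi)=\ell_\al$ on the simple roots. Then $\al(\xi)\equiv\ell_\al \pmod\Z$ for all roots. Roots with pairs $xx$ and $yy$ are not adjacent, so they are orthogonal. By irreducibility, $R_0\ne R$. This is type (P).

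Suppose it has at least three times. The pairs are given by Proposition \ref{three}, and $c_{\al\be}=(s_\al+s_\be-s_{\al+\be})/2$. The bracket $[,]_W$ depends only on $U$, the $s_\al$ and the $c_{\al\be}$. So replacing $\la_\al$ by $s_\al/2$ on this component does not change the bracket, and the new operator is again principal. By uniqueness, $\la_\al=s_\al/2$.

\emph{Ad 3.} Suppose $\phi W\phi^{-1}=W'$. Then $S$ and $\phi S\phi^{-1}$ are maximal tori of the centralizer of $W'$, so they are conjugate in it. We may therefore take $\phi$ in the normalizer of $S$. This normalizer acts on the data through $\Aut(R)$, and every element of $\Aut(R)$ arises from it. \qed

\medskip\noindent\emph{Proof of Theorem \ref{main} for toral structures.}
Let $\g$ be simple. In type (N), condition (\ref{E2}) says $(U-x)^2=0$.

In type (P), it says that $\h$ is the direct sum of eigenspaces $\h_x\supset R_x$ and $\h_y\supset R_y$. This is family (P) with $\si=\exp(2\pi i\ad\xi)$.

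In type (O) we have $\K=0$. The matrix $A$ has eigenvalue $x_i$ on the vectors of weights $\pm\ep_i$, and $x_0$ on the vector of weight zero.

In type (L), $\K$ is spanned by an eigenvector $B$ of $A=\diag(x_i)$ with trace $1$, and $UH=AH-\Tr(AH)B$.

This proves Item 2 for maximal tori, Item 3, and the remaining cases of Item 1. \qed

\section{Bi-Lie structures of Classes I and II}\label{sconj}

Let $\g$ be simple. A regular structure is of \emph{Class II} if its diagram has a triangle of the second kind, and of \emph{Class I} otherwise \cite[Definitions 11.2 and 12.1]{P}. In type (P), the \emph{basic subalgebra} of \cite{P} is $\g^\si$. Put $\ka_\al=(\la_\al-\la_{-\al})/2$.

Call a structure \emph{parabolic} if it is isomorphic to one of those in \cite[Theorem 13.12]{P}. These are given by $W=x$ on $\k_x\oplus\n_+$ and $W=y$ on $\k_y\oplus\n_-$, where $\k_x\oplus\k_y$ is a Levi subalgebra and $\n_\pm$ are opposite nilradicals.

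\begin{theo}\label{classII}
\begin{enumerate}
\item The structures of Class II are exactly those whose principal WNO is of type {\rm(P)} with $\si$ inner of order greater than $2$. Thus all of them belong to the series of \cite[Theorem 13.15]{P}. This contains Item 2 of Conjecture 13.18.
\item For each of them there is a basis of $R$ with the following property. For any triangle outside $R_0$, the sum $\ka_\al+\ka_\be+\ka_\ga$ equals $(x-y)/2$ if two of the roots are positive, and $(y-x)/2$ if two are negative. This is the main assertion of Conjecture 13.18.
\item Item 1 of Conjecture 13.18 asserts that a structure of Class II whose basic subalgebra is a Levi subalgebra is parabolic. This is true if and only if $\g$ is classical.
\end{enumerate}
\end{theo}

\noindent\emph{Ad 1.} Triangles of the second kind occur only in type (P). If $\si^2=\Id$, there are none. Conversely, if there are none, then $\la_\al=s_\al/2$ as in the proof of Theorem \ref{toral}. So $\ell_\al=1/2$ outside $R_0$, and $\si^2=\Id$.

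\emph{Ad 2.} Translate $\xi$ by a coweight and choose the basis so that $\xi$ lies in the closed fundamental alcove. Outside $R_0$ we then have $\ell_\al=\al(\xi)$ for $\al>0$, and $\ell_\al=1+\al(\xi)$ for $\al<0$. Thus $\ell_\al+\ell_\be+\ell_\ga$ is the number of negative roots in the triangle. It remains to note that $\ka_\al=(y-x)(\ell_\al-1/2)$.

\emph{Ad 3.} The integers $k_\al=\ell_\al-\al(\xi)$, together with $R_x$ and $R_y$, determine the facet of the affine root arrangement that contains $\xi$. They are constant on this facet. The bracket determines $R_x$ and $R_y$, and it determines $k$ up to an integral linear function. Interchanging $x$ and $y$ replaces $\xi$ by $-\xi$. By Item 3 of Theorem \ref{toral}, the facet is therefore an isomorphism invariant, up to coweight translations and $\Aut(R)$.

Place the facet in the closed fundamental alcove. It corresponds to a proper subset $J$ of the extended Dynkin diagram, and $J$ is a basis of $R_0$.

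For small dominant $\xi$, the operator $W-(y-x)\ad\xi$ is the parabolic one, and every parabolic operator arises in this way. So a structure is parabolic exactly when the closure of its facet contains a coweight. This means that some node outside $J$ has mark $1$.

On the other hand, $\g^\si$ is a Levi subalgebra exactly when $Q/\Z R_0$ is torsion free. This means that the marks outside $J$ have greatest common divisor $1$.

In the classical types all marks are $1$ or $2$, so the two conditions coincide. Each exceptional diagram has nodes with marks $2$ and $3$. Let $J$ omit just these two nodes, and take $\k_x=\g^\si$. The basic subalgebra is a Levi subalgebra, but the structure is not parabolic. It is of Class II, because its facet contains no point $\xi$ for which $2\xi$ is a coweight. \qed

\medskip
Conjecture 12.20 lists Examples 12.12--12.17 of \cite{P} and their \emph{reductions}, which are obtained by identifying some of the times. As in the introduction of \cite{P}, we read it as the statement that these exhaust the bi-Lie structures of Class I. (Axiom 3 of \cite[Definition 12.4]{P} should not be imposed on elements of $\h$, since Example 12.16 there already violates it.)

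\begin{theo}\label{classI}
The structures of Class I missing from this list are exactly those of family {\rm(L)} with $\operatorname{rank}B\ge3$. They exist if and only if $\g=\sl(n)$ with $n\ge5$.
\end{theo}

\noindent A regular structure with one time has a scalar principal WNO, and is a trivial reduction. A structure of Class I with two times is of type (P) with $\si^2=\Id$, which is Example 12.12. The toral structures of family (O) are Examples 12.13--12.15 and their reductions.

Examples 12.16 and 12.17 are family (L) with $B=\diag(0,\dots,0,1)$ and $B=\diag(0,\dots,0,1-a,a)$ respectively. Their reductions identify eigenvalues of $A$ and leave $B$ unchanged. So they give exactly the structures with $\operatorname{rank}B\le2$.

The operator $W$ determines $(A,B)$. The group $\Aut(R)$ acts by simultaneous permutations of the diagonal entries, since $-1$ acts trivially. The substitution $W\mapsto cW+c'$ does not change $B$. Hence $\operatorname{rank}B$ is an isomorphism invariant.

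Finally, $B$ is supported in one eigenspace of $A$, and $A$ has at least two others. So $\operatorname{rank}B\ge3$ is possible exactly for $n\ge5$. For these $n$, the algebra $\sl(n)$ is neither orthogonal nor symplectic. \qed

\medskip
A smallest counterexample is given by $A=\diag(0,0,0,1,2)$ and $B=\diag(\frac13,\frac13,\frac13,0,0)$ on $\sl(5)$.

\section{Bi-Lie structures related to outer automorphisms}\label{souter}

We now finish the proof of Theorem \ref{main}. Let $\g$ be simple and let $\mu$ have order $r\in\{2,3\}$. Let $\de$ be the character of $S$ that is trivial on the torus and equals $e^{2\pi i/r}$ on $\mu$. The weights outside $\Phi$ are the $j\de$, and their weight spaces $\h_j$ add up to $\h$.

An orbit of $r$ roots under $\mu$ gives $r$ weights $\al+j\de$, which we call \emph{short}. A root fixed by $\mu$ gives one \emph{long} weight. They are as follows \cite[Ch.~8]{K}; short weights are listed modulo $\de$.
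$$\begin{array}{l|c|l|l}
\g&r&\text{short}&\text{long}\\\hline
D_{l+1},\ l\ge2&2&\pm\ep_i&\pm\ep_i\pm\ep_j\\
A_{2l-1},\ l\ge3&2&\pm\ep_i\pm\ep_j&\pm2\ep_i\\
A_{2l},\ l\ge1&2&\pm\ep_i,\ \pm\ep_i\pm\ep_j&\pm2\ep_i+\de\\
E_6&2&\text{short roots of }F_4&\text{long roots of }F_4\\
D_4&3&\text{short roots of }G_2&\text{long roots of }G_2
\end{array}$$
Every long weight is a sum of two short ones.

If $\la_\al=\la_{\al+\de}$ for all short $\al$, then $W$ preserves the root decomposition, and Section \ref{storal} applies. Assume from now on that this is not so.

\begin{lemm}\label{imag}
There are $x\ne y$ such that $F$ acts on $\h_j$, $0<j<r$, as the scalar $(t-x)^{1-j/r}(t-y)^{j/r}$.
\end{lemm}

\noindent Let $F_j,U_j$ be the restrictions of $F,W$ to $\h_j$. Suppose the short weight $\al$ comes from the orbit of a root $\phi$. Taking for the $E_{\al+j\de}$ the projections of $E_\phi$, we have $[H,E_\al]=\phi(H)E_{\al+j\de}$ for $H\in\h_j$. The forms $\phi|_{\h_j}$ are nonzero and span $\h_j^*$. Equation (\ref{F}) gives
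\begin{equation}\label{D}
f_\al\;\phi\circ F_j=f_{\al+j\de}\;\phi\circ(t-U_j-\la_\al+\la_{\al+j\de}).
\end{equation}

Let $r=2$. Put $\rho_\al=f_\al/f_{\al+\de}$ and $d=\la_\al-\la_{\al+\de}$. Equation (\ref{D}) for $\al$ and for $\al+\de$ yields
$$\phi\circ(t-U_1-d)=\rho_\al^2\;\phi\circ(t-U_1+d).$$
If $d=0$, then $\rho_\al=1$. If $d\ne0$, then $\phi\circ U_1=u\phi$ for some $u\in\C$, and
$$\rho_\al^2=\frac{t-u-d}{t-u+d},\qquad \phi\circ F_1=\sqrt{(t-u)^2-d^2}\;\phi .$$

For short $\al,\be$, the product $\rho_\al\rho_\be$ is a rational function in each of the following cases: $\be=\al+\de$; $\be=-\al$; $\al+\be\in\Phi$. The last two follow from Lemma \ref{eqs}. By the table, these relations connect all short weights. So all the $\rho_\al^2$ agree modulo squares in $\C(t)$. Since $d\ne0$ for one short weight, $d\ne0$ for all of them, and $\{u+d,u-d\}$ is always the same set $\{x,y\}$. This proves the lemma for $r=2$.

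Let $r=3$. Now $\h_1,\h_2$ are one-dimensional, and (\ref{D}) has the form
$$F_1f_\al=(t-b_\al)f_{\al+\de},\qquad F_2f_{\al+\de}=(t-b'_\al)f_\al .$$
Hence $F_1F_2=(t-b_\al)(t-b'_\al)$ is a quadratic $(t-x)(t-y)$ independent of $\al$, and $F_1^3=\prod_j(t-b_{\al+j\de})$. Choose $\al$ with $f_\al\ne f_{\al+\de}$. Then the three numbers $b_{\al+j\de}\in\{x,y\}$ are not all equal. So $x\ne y$, and after renaming, $F_1^3=(t-x)^2(t-y)$. This also determines $F_2$. \qed

\medskip
The assumptions of Section \ref{spairs} now hold, with $T_{j\de}=xy$. For short $\al$, the triangle $\al,\de,-\al-\de$ shows that
\begin{equation}\label{shift}
\{T_\al,T_{\al+\de}\}=\{zx,zy\}\text{ for some }z,\quad\text{or}\quad T_\al=T_{\al+\de}=xy.
\end{equation}

\emph{Case 1: $x$ and $y$ are the only times.} Write $\la_\al=(1-\ell_\al)x+\ell_\al y$ for all nonzero weights. By Lemmata \ref{av} and \ref{imag}, $\ell_\al$ is $0$ for the pair $xx$, is $1$ for $yy$, and is rational in $(0,1)$ for $xy$. By Lemma \ref{tri}, the operator $\si$ that equals $e^{2\pi i\ell_\al}$ on $\g_\al$ and $\Id$ on $\h_0$ is an automorphism of finite order. It coincides with $\mu$ on $\h$, so $\h_0$ is a Cartan subalgebra of $\g^\si$.

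By (\ref{shift}), for each short $\al$ one of $T_\al,T_{\al+\de}$ is $xy$. Since $H_\al=H_{\al+\de}$ and these vectors span $\h_0$, we get $(U-x)(U-y)=0$. By (\ref{E2}), $UH_\al=xH_\al$ when $T_\al=xx$, and likewise for $y$. Weights with pairs $xx$ and $yy$ are never adjacent. Thus $W$ belongs to family (P).

\emph{Case 2: there is a third time $z$.} Long weights are sums of short ones, so $z\in T_\al$ for some short $\al$. By (\ref{shift}), adding $\de$ to such a weight interchanges the pairs $zx$ and $zy$. This excludes $r=3$.

Suppose $\al$ lies in a triangle $\al,\be,\ga$ of short weights. Then $z$ belongs to one of the other two pairs, say $T_\be$. Adding $\de$ to $\be$ and $\ga$ if necessary, we may assume $T_\al=T_\be$, and then $T_{\al+\de}=T_{\be+\de}$. The triangles $\al,\be,\ga$ and $\al+\de,\be+\de,\ga$ give $T_\ga\subset\{z,x\}\cap\{z,y\}$. So $T_\ga=zz$, which contradicts (\ref{shift}). By the table, only $A_2$ and $D_{l+1}$ remain.

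For $A_2$, the weights $\ep$, $\ep+\de$, $2\ep+\de$ carry the three pairs $zx,zy,xy$. Their vectors $H_\al$ are proportional, which contradicts (\ref{E2}).

For $D_{l+1}$ we may assume $T_{\ep_1}=zx$ and $T_{\ep_1+\de}=zy$. By (\ref{E2}), $UH_{\ep_1}=zH_{\ep_1}$. Let $i\ne1$. Since $H_{\ep_1}$ is the mean of the $H_{\ep_1\pm\ep_i}$, one of the pairs $T_{\ep_1\pm\ep_i}$ contains $z$. Write it as $zz_i$, and put $z_1=z$. We claim that
$$T_{\ep_i}=z_ix,\qquad T_{\ep_i+\de}=z_iy.$$
The triangle rule gives the first equality if $z_i\ne x$, and the second if $z_i\ne y$. If $z_i=x$, it gives $T_{\ep_i}\subset\{z,x\}$, while (\ref{shift}) gives $T_{\ep_i}\subset\{x,y\}$. So $T_{\ep_i}=xx$. The case $z_i=y$ is symmetric.

The triangle rule now gives $T_{\pm\ep_i\pm\ep_j}=z_iz_j$. When $z_i=z_j$, this is because the pair lies in both $\{z_i,x\}$ and $\{z_i,y\}$. Also, (\ref{E2}) gives $UH_{\ep_i}=z_iH_{\ep_i}$. With these pairs all triangles are of the first kind. So $\la_\al=s_\al/2$, as in the proof of Theorem \ref{toral}. Therefore $WX=\frac12(AX+XA)$ on $\so(2l+2)$, where
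$$A=\diag(z_1,z_1,\dots,z_l,z_l,x,y).$$
This belongs to family (O), and Theorem \ref{main} is proved. \qed

\section{Appendix: the problem without an invariance assumption}

Let $n\ge3$ and $\g=\sl(n+3)$. Let $\mathfrak l$ be the subalgebra of block diagonal matrices with blocks of sizes $n,1,2$. Fix a basis $Z_1,Z_2$ of its centre.

\begin{prop}
For linearly independent $X_1,X_2\in\sl(n)\subset\mathfrak l$, the operator
$$Wu=\Tr(X_1u)Z_1+\Tr(X_2u)Z_2$$
is a principal WNO. Two such structures are strongly isomorphic if and only if $(X_1',X_2')$ is simultaneously similar to $(X_1,X_2)$ or to $(X_1^T,X_2^T)$.
\end{prop}

\noindent We have $W^2=0$, $[Wu,Wv]=0$ and $W[Wu,v]=0$. So $F=t-W$ satisfies (\ref{F}). Moreover, $\Tr(W\ad u)=\sum_i\Tr(X_i[u,Z_i])=0$.

An automorphism conjugating $W$ to $W'$ preserves their common image, which is the centre of $\mathfrak l$. Hence it preserves $\mathfrak l$. Since the block sizes are distinct, it is conjugation by a block diagonal matrix, possibly composed with $u\mapsto-u^T$. The first operation conjugates the pair $(X_1,X_2)$, and the second transposes it. \qed

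\medskip
Thus, up to a transposition, the classification of all brackets compatible with $\sl(m)$ for all $m$ contains the classification of linearly independent pairs of traceless matrices under simultaneous similarity. This is a wild problem.

\begin{thebibliography}{99}
\bibitem{AMS} R. Abedin, S. Maximov, A. Stolin, \emph{Generalized classical Yang--Baxter equation and regular decompositions}, Lett. Math. Phys. 115 (2025); arXiv:2405.04440.
\bibitem{BB} A. V. Bolsinov, A. V. Borisov, \emph{Compatible Poisson brackets on Lie algebras}, Math. Notes 72 (2002), 10--30.
\bibitem{B} N. Bourbaki, \emph{Lie groups and Lie algebras}, Chapters 4--6, Springer, 2002.
\bibitem{GS} I. Z. Golubchik, V. V. Sokolov, \emph{Compatible Lie brackets and integrable equations of the principal chiral model type}, Funktsional. Anal. i Prilozhen. 36 (2002), no.~3, 9--19.
\bibitem{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
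\bibitem{M} S. Maximov, \emph{Regular decompositions of finite root systems and simple Lie algebras}, arXiv:2401.03566.
\bibitem{P} A. Panasyuk, \emph{Lie--Poisson pencils related to semisimple Lie algebras: towards classification}, arXiv:1208.1642; published as \emph{Compatible Lie brackets: towards a classification}, J. Lie Theory 24 (2014), 561--623.
\bibitem{PY} D. Panyushev, O. Yakimova, \emph{Near-derivations and their applications to Lie algebras}, arXiv:2603.29447.
\bibitem{Sh} J.-Y. Shi, \emph{Alcoves corresponding to an affine Weyl group}, J. London Math. Soc. (2) 35 (1987), 42--55.
\bibitem{So} V. V. Sokolov, \emph{Algebraic structures related to integrable differential equations}, arXiv:1711.10613.
\end{thebibliography}
\end{document}
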